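\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ori}{\mathfrak{o}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\title{On Puignau's formula for the first Stiefel--Whitney class\\ of the space of real stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puignau expressed the first Stiefel--Whitney class of the space of real rational stable maps of degree $d$ to projective three-space, with $2d$ real marked points, as a sum of boundary divisors. We give a short elementary proof. The complement of the boundary is open in an orientable product of real projective spaces. One explicit chart crosses the boundary, and its transition matrix is triangular. The formula is read off from the determinant.
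\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the orientability of spaces of pointed real rational curves in $\CP^3$. The question comes from real enumerative geometry. Welschinger \cite{W} attached signs to the real rational curves of degree $d$ through $2d$ general real points so that their sum does not depend on the points. To regard this sum as the degree of an evaluation map, one has to know how the moduli space fails to be orientable.

Fix $d\geq2$ and write $\M_k=\M^d_k(\CP^3)$ for the moduli space of genus zero stable maps $(C,\underline z,u)$ of degree $d$ with $k$ marked points. Complex conjugation acts on it without permuting the labels, with fixed locus $\R\M_k$. Given a partition $A\sqcup B=\{1,\dots,k\}$ and degrees $d'+d''=d$, consider the stable maps whose source has two components $C_A$ and $C_B$, of degrees $d'$ and $d''$, carrying the labels $A$ and $B$. The closure of this locus is the boundary divisor $D(A,B;d',d'')=D(B,A;d'',d')$. For $k=2d$, let $\K_\ell$ be the union of the divisors with $|A|=2d'+\ell$.

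The class $w_1(\R\M_{2d})$ is the first Stiefel--Whitney class of the smooth locus. Likewise, for $[D]\in H_{6d-1}(\R\M_{2d};\Z/2\Z)$, the Poincar\'e dual $[D]^\vee$ is taken on the smooth locus, where it counts the intersections of a loop with $D$ modulo two. Since the singular locus has codimension at least two, $[D]^\vee$ determines $[D]$. We prove the following result, obtained by Puignau \cite[Th\'eor\`eme 1]{Pu} for $d\geq3$.

\begin{theo}\label{theo}
With coefficients in $\Z/2\Z$,
$$w_1(\R\M_{2d})=\sum_{0<\ell<2d}\ell\,[\R\K_\ell]^\vee .$$
\end{theo}

Puignau starts from the orientation given by Welschinger's signs and from the Eisenbud--Van de Ven stratification by normal bundles. He then transports frames along paths, with a separate argument for contracted components. Orientation problems for more general targets are treated in \cite{So,Cr,Ge,CZ} by means of determinants of Cauchy--Riemann operators and Spin or Pin structures. None of these tools is needed below.

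The closest model for our argument is the case of degree zero. There the class was computed by Ceyhan \cite{Ce}, and then by Amburg and Kreines \cite{AK}, who fix three marked points and compare Jacobians. We follow that plan, and Proposition~\ref{parity} extends their parity rule to positive degree. Orientations defined by writing maps in terms of polynomials appear in \cite{FT,GZ}. The powers of $t$ in our chart reflect the weighted blow-ups which relate stable maps to tuples of polynomials \cite{MM}. Rigidifying a component by extra marked points is a standard device, used for instance in \cite{FP}.

In Section~\ref{reduc} we orient the complement of the boundary. In Section~\ref{pairs} we observe that two marked points can be added at no cost. Such a pair provides a coordinate on the component $C_A$, and hence a chart across the boundary (Section~\ref{cross}). Its Jacobian is $t^{|A|-2}$ times a fourth power, where $t=0$ is the equation of the boundary, and the theorem follows (Section~\ref{concl}).

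\section{Proof}

We work with any number $k\geq3$ of marked points. About the moduli space we use only the following foundational facts \cite[Theorems 1--3]{FP}. The coarse moduli space $\M_k$ is a normal projective variety of dimension $4d+k$, in which the maps with $m$ nodes have codimension $m$. The open set $\M_k^*$ of maps without nontrivial automorphisms is a smooth fine moduli space, and the maps with exactly one node form a smooth hypersurface in it. The moduli space and the universal curve are defined over $\R$ (see also \cite[\S1.1]{W}).

\subsection{Reduction to the boundary}\label{reduc}

Let $X_k\subset\R\M_k^*$ be the manifold of maps with at most one node, and let $W_k\subset X_k$ be the hypersurface of nodal maps.

\begin{prop}\label{open}
The complement of $X_k$ in $\R\M_k$ has codimension at least two, and $X_k\setminus W_k$ is an open subset of
$$Y_k=\RP^{4d+3}\times(\RP^1)^{k-3}.$$
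\end{prop}

\begin{proof}
Maps with two or more nodes have codimension at least two. If there is at most one node, an automorphism preserves each component, so it can be nontrivial only if some component is multiply covered. Among maps $\CP^1\to\CP^3$ of degree $e\geq1$, those factoring through a cover of degree $m\geq2$ have codimension at least
$$(4e+3)-(4e/m+2m+1)=(m-1)(4e/m-2)\geq2.$$
By homogeneity of $\CP^3$, the same holds when the image of the node is prescribed. This proves the first assertion.

Fix three distinct points $\zeta_1,\zeta_2,\zeta_3\in\RP^1$. A smooth source has a unique identification with $\CP^1$ taking its first three marked points to $\zeta_1,\zeta_2,\zeta_3$. We call this identification \emph{normalized}. The stable map then consists of four binary forms of degree $d$ without common zero, up to a common scalar, and of the other $k-3$ marked points. Thus the complement of the boundary is open in $\CP^{4d+3}\times(\CP^1)^{k-3}$, compatibly with conjugation.
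\end{proof}

Since $4d+3$ is odd, we can orient $\RP^{4d+3}$ and $\RP^1$ once and for all. Let $\ori_k$ be the product orientation on $X_k\setminus W_k$. It remains to decide across which points of $W_k$ it extends.

From now on $x=(C_A\cup C_B,\underline z,u)$ is a point of $W_k$, and \emph{we name the components so that $A$ contains at most one of the labels $1,2,3$}. As $x$ has no nontrivial automorphism, conjugation induces an antiholomorphic involution of its source. This involution fixes the marked points, so it preserves both components and fixes the node. The real part of each component is therefore a circle.

\subsection{Adding marked points}\label{pairs}

\begin{lemm}\label{add}
One can add two real marked points on $C_A$ to obtain a point $x'\in W_{k+2}$ such that $\ori_{k+2}$ extends across $x'$ if and only if $\ori_k$ extends across $x$.
\end{lemm}

\begin{proof}
Choose a real point of $C_A$ which is neither marked nor the node. The projection of the real universal curve is a submersion at this point. So it is locally a product $V\times I\to V$ disjoint from the marked sections, with $V$ a neighbourhood of $x$ in $X_k$ and $I$ an open interval. Put $J=\{(s,s')\in I^2: s<s'\}$. Marking $s$ and $s'$ identifies $V\times J$ with an open subset of $X_{k+2}$, in which the boundary is $(V\cap W_k)\times J$.

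For $v\in V\setminus W_k$, the normalized identification of the source gives an embedding $f_v:I\to\RP^1$, and the inclusion in $Y_{k+2}=Y_k\times(\RP^1)^2$ reads
$$(v,s,s')\longmapsto\bigl(v,f_v(s),f_v(s')\bigr).$$
Whether $f_v$ preserves or reverses orientation, $f_v\times f_v$ preserves it. Hence $\ori_{k+2}$ is the product of $\ori_k$ with the standard orientation of $J$, and any $x'\in\{x\}\times J$ will do.
\end{proof}

\subsection{Crossing the boundary}\label{cross}

Assume in this section that $|A|\geq2$. Choose distinct labels $\alpha,\beta\in A$ with $A\cap\{1,2,3\}\subset\{\alpha\}$, and put
$$A'=A\setminus\{\alpha,\beta\},\qquad B'=B\cup\{\alpha\}\supset\{1,2,3\}.$$
Let $e$ be the degree of $u$ on $C_A$. The values $e=0$ and $e=d$ are allowed.

\paragraph{Parameters of a nodal map.}
On $C_B$, give the node the label $\alpha$, and identify $C_B$ with $\CP^1$ so that the points labelled $1,2,3$ are $\zeta_1,\zeta_2,\zeta_3$. Fix a real affine coordinate $z$ on $\CP^1$ in which the points labelled by $B'$ have finite values $z_i$. On $C_A$, take the coordinate $w$ in which the node is $\infty$ and the marked points $w_i$ satisfy $w_\alpha=0$, $w_\beta=1$. Then
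\begin{equation}\label{nodal}
u|_{C_A}=\Bigl[\,\sum_{j=0}^{e}a_jw^j\Bigr],\qquad
u|_{C_B}=\Bigl[\,\sum_{j=e}^{d}a_j(z-z_\alpha)^{j-e}\Bigr]
\end{equation}
with $a_0,\dots,a_d\in\R^4$. The vector $a_e$, common to both sums, represents the image of the node. Select one of its nonzero entries and require it to be $1$. This makes the $a_j$ unique. Adjoining a variable $t$, equal to $0$ at $x$, we have the parameters
\begin{equation}\label{param}
z_i\ \ (i\in B',\ i\geq4),\qquad t,\qquad w_i\ \ (i\in A'),\qquad\text{the free entries of }a_0,\dots,a_d .
\end{equation}
Their number is $(|B|-2)+1+(|A|-2)+(4d+3)=4d+k$.

\paragraph{Coordinates on $Y_k$.}
Write a quadruple of polynomials of degree at most $d$ as $\sum_{j=0}^d b_j(z-z_\alpha)^j$, with $b_j\in\R^4$. Consider the open subset of $Y_k$ where all the $z_i$ are finite and the selected entry of $b_e$ is nonzero, and scale this entry to $1$. Then
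\begin{equation}\label{coord}
z_i\ \ (i\in B',\ i\geq4),\qquad z_\beta,\qquad z_i\ \ (i\in A'),\qquad\text{the free entries of }b_0,\dots,b_d
\end{equation}
identify this subset with $\R^{4d+k}$.

\begin{prop}\label{chart}
The parameters \eqref{param} are coordinates on $X_k$ near $x$, in which $W_k=\{t=0\}$. For $t\neq0$, the transition to the coordinates \eqref{coord} keeps the $z_i$ with $i\in B'$, and is otherwise given by
\begin{equation}\label{trans}
z_\beta=z_\alpha+t,\qquad z_i=z_\alpha+tw_i\ \ (i\in A'),\qquad
b_j=\begin{cases}t^{e-j}a_j&\text{if }j<e,\\ a_j&\text{if }j\geq e.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let the parameters vary in a small ball $\Delta\subset\C^{4d+k}$ centred at their values at $x$. Let $C\subset\CP^1\times\CP^1$ be the curve of bidegree $(1,1)$ with affine equation
$$z-z_\alpha=tw.$$
For $t=0$ it is the union of $\{z=z_\alpha\}$ and $\{w=\infty\}$. Mark on $C$ the point $w=w_i$ for each $i\in A$ and the point $z=z_i$ for each $i\in B$, and set
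\begin{equation}\label{family}
u=\Bigl[\,\sum_{j<e}a_jw^{j-e}+\sum_{j\geq e}a_j(z-z_\alpha)^{j-e}\Bigr].
\end{equation}
The four entries are polynomials in $z$ and $1/w$ of degrees at most $d-e$ and $e$, that is, sections of $\mathcal O(d-e,e)$. For $t=0$ they restrict to \eqref{nodal}. So they have no common zero on $C$ at the centre of $\Delta$, and hence none throughout $\Delta$ if it is small. We obtain a family of stable maps of degree $d$. After shrinking $\Delta$, it defines a holomorphic map $\Phi:\Delta\to\M_k^*$ which commutes with conjugation and sends the centre to $x$.

For $t\neq0$ the curve $C$ is smooth, and $z$ gives its normalized identification with $\CP^1$. Substituting $w=(z-z_\alpha)/t$ and multiplying \eqref{family} by $(z-z_\alpha)^e$ yields \eqref{trans}.

The stable map determines its parameters, by \eqref{nodal} if it is nodal and by \eqref{trans} otherwise. Thus $\Phi$ is injective. An injective holomorphic map between complex manifolds of equal dimension is a biholomorphism onto an open set \cite[p.~19]{GH}. Restricting $\Phi$ to the fixed points of conjugation gives the chart.
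\end{proof}

\subsection{Conclusion}\label{concl}

\begin{prop}\label{parity}
The orientation $\ori_k$ extends across $x\in W_k$ if and only if $|A|$ is even.
\end{prop}

\begin{proof}
By Lemma~\ref{add} we may assume $|A|\geq2$. With the variables in the orders \eqref{param} and \eqref{coord}, the Jacobian matrix of \eqref{trans} is triangular, with determinant
$$t^{|A|-2}\,\Bigl(\prod_{j<e}t^{e-j}\Bigr)^4 .$$
The chart \eqref{coord} has connected domain, so the orientation of $Y_k$ has constant sign in it. In the chart \eqref{param}, the sign of $\ori_k$ is therefore that of $t^{|A|}$, up to a constant. It is the same on both sides of $\{t=0\}$ exactly when $|A|$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo}]
It suffices to compare the two sides on a loop in the smooth locus. By Proposition~\ref{open} and general position, we may take the loop in $X_{2d}$ and transverse to $W_{2d}$. The value of $w_1$ on it is the parity of the number of crossings at which $\ori_{2d}$ does not extend. By Proposition~\ref{parity}, these are the crossings of the divisors $D(A,B;d',d'')$ with $|A|$ odd.

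The integers $|A|-2d'$ and $|B|-2d''$ are opposite, have the parity of $|A|$, and are at most $2d$. So a divisor with $|A|$ odd occurs in exactly one $\K_\ell$ with $\ell$ odd and $0<\ell<2d$, while a divisor with $|A|$ even occurs in none. The right-hand side therefore counts the same crossings.
\end{proof}

\begin{rema}
The formula also holds for $d=1$, where both sides vanish. Indeed $\K_1$ is empty by stability. The space $\R\M_2$ fibres over the orientable Grassmannian of lines $L\subset\RP^3$ with fibre $L\times L$, and the two orientations of $L$ give the same orientation of $L\times L$.
\end{rema}

\begin{thebibliography}{MM}

\bibitem[AK]{AK} N. Ya. Amburg and E. M. Kreines, \emph{Computation of the first Stiefel--Whitney class for the variety $\overline{\mathcal M_{0,n}^{\mathbb R}}$}, arXiv:1410.4372.

\bibitem[Ce]{Ce} \"O. Ceyhan, \emph{On moduli of pointed real curves of genus zero}, arXiv:math/0207058.

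\bibitem[CZ]{CZ} X. Chen and A. Zinger, \emph{WDVV-type relations for disk Gromov--Witten invariants in dimension 6}, arXiv:1904.04254.

\bibitem[Cr]{Cr} R. Cr\'etois, \emph{D\'eterminant des op\'erateurs de Cauchy--Riemann r\'eels et application \`a l'orientabilit\'e d'espaces de modules de courbes r\'eelles}, arXiv:1207.4771.

\bibitem[FT]{FT} M. Farajzadeh Tehrani (Part 2 with A. Zinger), \emph{Counting genus zero real curves in symplectic manifolds}, arXiv:1205.1809.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem[Ge]{Ge} P. Georgieva, \emph{Open Gromov--Witten disk invariants in the presence of an anti-symplectic involution}, arXiv:1306.5019.

\bibitem[GZ]{GZ} P. Georgieva and A. Zinger, \emph{A recursion for counts of real curves in $\CP^{2n-1}$: another proof}, arXiv:1401.1750.

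\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem[MM]{MM} A. Musta\c{t}\u{a} and M. A. Musta\c{t}\u{a}, \emph{Intermediate moduli spaces of stable maps}, arXiv:math/0409569.

\bibitem[Pu]{Pu} N. Puignau, \emph{Sur la premi\`ere classe de Stiefel--Whitney de l'espace des applications stables r\'eelles vers l'espace projectif}, Ann. Inst. Fourier 60 (2010), 149--168; arXiv:0807.3018.

\bibitem[So]{So} J. Solomon, \emph{Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions}, arXiv:math/0606429.

\bibitem[W]{W} J.-Y. Welschinger, \emph{Spinor states of real rational curves in real algebraic convex $3$-manifolds and enumerative invariants}, arXiv:math/0311466.

\end{thebibliography}

\end{document}
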